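\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbb J}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Pc}{\mathcal P}
\newcommand{\maslov}{\mathrm i_{\scriptscriptstyle\rm M}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[An Elementary Proof of the Generalized Index Theorem]
{An Elementary Proof of the Generalized Index Theorem for Morse--Sturm Systems
and Lorentzian Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the index theorem of Giannoni, Masiello, Piccione and
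Tausk. For a Lorentzian geodesic that admits a timelike Jacobi field, this theorem
expresses the index of the constrained second variation as the Maslov index plus the
index of the metric on the initial submanifold. The proof completes the square
with a local solution of the Riccati equation adapted to the Jacobi field; the
rest is linear algebra. No topology on spaces of vector fields and no
perturbation of the data are needed. The argument also covers focal
endpoints and degenerate initial submanifolds.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove the index theorem of \cite{GMPT} by
elementary means. The theorem concerns Morse--Sturm systems whose coefficients are
symmetric for a bilinear form of index one, and its main instance is the Jacobi
equation of Lorentzian geometry.

Let $\gamma:[0,1]\to\M$ be a geodesic in a Lorentzian manifold $(\M,g)$, issuing
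orthogonally from a nondegenerate submanifold $\Pc$. The second variation $I$ of
the action at $\gamma$ has infinite index. Suppose that there is a timelike Jacobi
field $Y$ along $\gamma$, as happens whenever $\M$ is stationary, and let
$\K^\gamma$ be the space of fields $V$ along $\gamma$ with
$V(0)\in T_{\gamma(0)}\Pc$ and $V(1)=0$ for which
\[
C_V=g(V',Y)-g(V,Y')
\]
is constant. Giannoni, Masiello, Piccione and Tausk
\cite[Theorems~5.1 and~6.1]{GMPT} showed that, if $\gamma(1)$ is not $\Pc$-focal,
then
\begin{equation}\label{eq:intro}
n_-\big(I|_{\K^\gamma}\big)=n_-\big(g|_{T_{\gamma(0)}\Pc}\big)+\maslov(\gamma).
\end{equation}
Here $n_-$ is the index of a symmetric bilinear form, and $\maslov(\gamma)$ is the
Maslov index, introduced for such geodesics by Helfer \cite{Hel} (see also
\cite{MPT}).

The original proof follows the index along the segments $\gamma|_{[0,t]}$. It
requires:
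\begin{itemize}
\item a proof that the constrained spaces form a $C^1$-family of Hilbert spaces,
on which the index forms are compact perturbations of positive isomorphisms;
\item a formula for the jump of the index of such a family at a nondegenerate
focal instant;
\item a reduction to the case where all focal instants are nondegenerate, by
perturbation in a larger class of Hamiltonian systems.
\end{itemize}
Piccione and Tausk \cite{PT1,PT2} extended the theorem to arbitrary maximal
negative distributions, using the same kinds of tools. Later versions of the
semi-Riemannian index theorem are based on the spectral flow of Fredholm forms
\cite{PPT,GPP,MPP,Zhu}; a short $K$-theoretic proof of the version in \cite{MPP}
is given in \cite{Wa}. These results do not assume a timelike Jacobi field, and we
do not reprove them. To our knowledge, all the existing proofs of
\eqref{eq:intro} pass through Fredholm theory.

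The proof given here (Theorem~\ref{thm:main} and its geometrical form,
Theorem~\ref{thm:Lorentz}) uses none of the three ingredients above. Write the
Jacobi equation as $J''=RJ$. Near any instant there is a $g$-symmetric solution of
the Riccati equation $A'+A^2=R$ with
\[
AY=Y'.
\]
Leave the final endpoint free, and subtract $g(AV,V)$ at that endpoint from the
index form. When the geodesic is prolonged, the resulting form changes by the
integral of $g(V'-AV,V'-AV)$. But $g(V'-AV,Y)=C_V$. So on the hyperplane $C_V=0$
the vector $V'-AV$ is orthogonal to $Y$, and the integrand is nonnegative, exactly
as in Riemannian geometry. Restricting and extending fields then shows that the
index does not change at all. Fixing the endpoint again alters the index by a
finite dimensional term, which is the one that defines the Maslov index in a chart.
The argument is the same at all instants, focal or not, and the finiteness of the
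index comes out of it.

Several ingredients are borrowed. Completing the square with a Riccati solution
is the classical method of Legendre, Jacobi and Picone (see \cite{Reid}). The
closest earlier work is \cite{PT2}, where the final endpoint is freed in order to
compare the index form with a chart of the Lagrangian Grassmannian; see also
\cite{Du} for the convex case. The hyperplane $C_V=0$ is studied in \cite{JMP} by
Fredholm methods, and the integration by parts leading to \eqref{eq:QZ} is
essentially that of \cite[Lemma~4.7]{GMPT}. Our contribution is the use of the
condition $AY=Y'$ to replace the continuity of the index by an exact comparison
(Proposition~\ref{prop:square}). Apart from basic linear algebra and ordinary
differential equations, we quote only the standard description of the Maslov index
in charts, stated in Section~\ref{sec:MS}.

\section{Abstract Results in Linear Algebra}

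Let $Q$ be a symmetric bilinear form on a real vector space. Its \emph{index}
$n_-(Q)\in\{0,1,\ldots,\infty\}$ is the supremum of the dimensions of the subspaces
on which $Q$ is negative definite, and $n_+(Q)=n_-(-Q)$. The index is additive
over $Q$-orthogonal direct sums, as one sees by passing to finite dimensional
subspaces, and it is preserved by pull-back under a surjective linear map. In
finite dimensions, $n_\pm$ are constant along a continuous curve of forms whose
kernels have constant dimension.

Both lemmas of this section are well known. For the first, compare \cite{Hes} and
\cite[Section~3]{BMP}.

\begin{lemma}\label{lem:perp}
Let $Q$ be a symmetric bilinear form on a real vector space $E$. Let $W\subset E$
be a finite dimensional subspace with $W\cap\Ker Q=\{0\}$, and let $W^Q$ be its
$Q$-orthogonal space. Then
\[
n_-(Q)=n_-(Q|_{W^Q})+\dim W-n_+(Q|_W).
\]
\end{lemma}

\begin{proof}
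Write $W=W_1\oplus W_0$ with $W_0=\Ker(Q|_W)$, and set $d=\dim W_0$. Since
$Q|_{W_1}$ is nondegenerate, $E=W_1\oplus E_1$ with $E_1=W_1^Q\supset W_0$. By
hypothesis no nonzero vector of $W_0$ is orthogonal to $E_1$, so $Q$ pairs $W_0$
nondegenerately with some $d$-dimensional subspace $W_0'\subset E_1$. On
$H=W_0\oplus W_0'$ the form is nondegenerate and has a $d$-dimensional isotropic
subspace, hence index $d$. With $E_2=E_1\cap H^Q$ we have orthogonal
decompositions $E=W_1\oplus H\oplus E_2$ and $W^Q=W_0\oplus E_2$. Thus
$n_-(Q)=n_-(Q|_{W_1})+d+n_-(Q|_{W^Q})$, and
$n_-(Q|_{W_1})+d=\dim W-n_+(Q|_W)$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $B_t$ be a $C^1$-curve of symmetric bilinear forms on a finite dimensional
space, and suppose that the restriction $\Gamma$ of $B'_{t_0}$ to $\Ker B_{t_0}$
is nondegenerate. Then for small $\tau>0$ the form $B_{t_0\pm\tau}$ is
nondegenerate, and $n_+(B_{t_0\pm\tau})=n_+(B_{t_0})+n_\pm(\Gamma)$.
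\end{lemma}

\begin{proof}
Choose a complement $W$ of $\Ker B_{t_0}$. Pull $B_{t_0\pm\tau}$ back by the map
which is the identity on $W$ and $\tau^{-1/2}$ times the identity on
$\Ker B_{t_0}$. As $\tau\to0$, the result converges to the nondegenerate form
$B_{t_0}|_W\oplus(\pm\Gamma)$.
\end{proof}

\section{Morse--Sturm Systems and their Maslov Index}\label{sec:MS}

We fix the following data:
\begin{itemize}
\item a nondegenerate symmetric bilinear form $g$ on $\R^n$, to which the symbol
$\perp$ refers;
\item a continuous curve $R(t)$, $t\in[0,1]$, of $g$-symmetric endomorphisms of
$\R^n$;
\item a subspace $P\subset\R^n$ and a symmetric bilinear form $S$ on $P$.
\end{itemize}
If $g|_P$ is nondegenerate, $S$ may be regarded as a $g$-symmetric endomorphism of
$P$, as in \cite{GMPT}. Let $\J$ be the $n$-dimensional space of solutions of
\begin{equation}\label{eq:MS}
J''=RJ,\qquad J(0)\in P,\qquad g(J'(0),\cdot)|_P+S(J(0),\cdot)=0 .
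\end{equation}
For $V,W\in H^1([0,t],\R^n)$ with initial values in $P$, the \emph{index form} is
\[
I_t(V,W)=\int_0^t\big[g(V',W')+g(RV,W)\big]\,\mathrm ds-S(V(0),W(0)).
\]
We allow $t=0$, in which case $V$ and $W$ are just vectors of $P$. Given a
symmetric bilinear form $\Theta$ on $\R^n$, we set
\[
I^\Theta_t(V,W)=I_t(V,W)+\Theta(V(t),W(t)).
\]
For $J\in\J$, integration by parts gives
\begin{equation}\label{eq:parts}
I_t^\Theta(J,V)=g(J'(t),V(t))+\Theta(J(t),V(t)).
\end{equation}
We denote by $B_t^\Theta$ the form $I_t^\Theta$ evaluated on elements of $\J$.

Taking $\Theta=0$ in \eqref{eq:parts}, we see that $g(J_1',J_2)=g(J_1,J_2')$ for
$J_1,J_2\in\J$. By this identity and a count of dimensions,
\[
F_t:=\{J'(t):J\in\J,\ J(t)=0\}=\{J(t):J\in\J\}^\perp .
\]
In particular $F_0=P^\perp$. An instant $t>0$ is \emph{focal}, with
\emph{multiplicity} $\dim F_t$, if $F_t\neq\{0\}$. The same identity says that
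\[
\ell(t)=\{(J(t),J'(t)):J\in\J\}
\]
is a Lagrangian subspace of $\R^{2n}$ for the symplectic form
$g(v_1,w_2)-g(w_1,v_2)$ in the variables $(v_1,w_1),(v_2,w_2)$.

We now recall the Maslov index relative to the Lagrangian
$L_0=\{0\}\oplus\R^n$. The Lagrangians complementary to $L_0$ are the spaces
\[
L_\Theta=\{(v,w):g(w,\cdot)+\Theta(v,\cdot)=0\},
\]
and every Lagrangian is complementary to some $L_\Theta$. If $L$ is complementary
to $L_\Theta$, let $\phi_\Theta(L)$ be the symmetric form
$g(w_1,v_2)+\Theta(v_1,v_2)$ on $L$. Transported to $L_0$ by the projection along
$L_\Theta$, this is the usual chart of the Lagrangian Grassmannian. We use the
following standard fact.

\smallskip
\emph{To each continuous curve $l$ of Lagrangians, defined on an interval $[a,b]$,
there corresponds an integer $\mu(l)$, additive under concatenation and invariant
under homotopies with fixed endpoints, such that}
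\begin{equation}\label{eq:chart}
\mu(l)=n_+\big(\phi_\Theta(l(b))\big)-n_+\big(\phi_\Theta(l(a))\big)
\end{equation}
\emph{whenever $l$ remains complementary to $L_\Theta$.}
\smallskip

This integer is the index of \cite[Theorem~2.3]{RS}, oriented as in \cite{GMPT},
plus $\frac12\dim(l(a)\cap L_0)-\frac12\dim(l(b)\cap L_0)$. If the endpoints of
$l$ are complementary to $L_0$, it equals the homological index used in
\cite{GMPT}. Indeed, by density, $l$ is then homotopic to a concatenation of arcs
with such endpoints, each contained in one chart, and on these arcs the homological
index is also given by \eqref{eq:chart} \cite[Proposition~4.3.1]{MPT}.

Set $m(t)=\mu(\ell|_{[0,t]})$. We call $\Theta$ \emph{transverse at $t$} if
$\ell(t)\cap L_\Theta=\{0\}$, that is, if
\begin{equation}\label{eq:transv}
\J\ni J\longmapsto g(J'(t),\cdot)+\Theta(J(t),\cdot)\in(\R^n)^*
\end{equation}
is an isomorphism. By \eqref{eq:parts}, $B_t^\Theta$ is then the form
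$\phi_\Theta(\ell(t))$ read on $\J$, and
\begin{equation}\label{eq:kerB}
\Ker B_t^\Theta=\{J\in\J:J(t)=0\}.
\end{equation}

\begin{lemma}\label{lem:local}
If $\Theta_t$ depends continuously on $t$ and $\Theta_{t_0}$ is transverse at
$t_0$, then $m(t)-n_+(B_t^{\Theta_t})$ is constant for $t$ near $t_0$.
\end{lemma}

\begin{proof}
For all $s,t$ in a small interval around $t_0$, the form $\Theta_s$ is transverse
at $t$. By \eqref{eq:kerB}, $n_+(B_t^{\Theta_s})$ does not depend on $s$. We may
therefore replace $\Theta_t$ by $\Theta_{t_0}$ and apply \eqref{eq:chart}.
\end{proof}

\begin{lemma}\label{lem:jump}
If $g$ is nondegenerate on $F_{t_0}$, then for small $\tau>0$ the instants
$t_0\pm\tau$ that lie in $[0,1]$ are not focal, and
$m(t_0\pm\tau)=m(t_0)+n_\pm(g|_{F_{t_0}})$.
\end{lemma}

\begin{proof}
Fix $\Theta$ transverse at $t_0$. By \eqref{eq:parts}, the derivative of
$B_t^\Theta$ at $t_0$ equals $g(J_1'(t_0),J_2'(t_0))$ on the kernel
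\eqref{eq:kerB}. Apply Lemmas~\ref{lem:cross} and~\ref{lem:local}.
\end{proof}

Suppose that $g|_P$ is nondegenerate and that $t=1$ is not focal. By
Lemma~\ref{lem:jump} there are no focal instants near $0$. The \emph{Maslov index}
of the problem \eqref{eq:MS} is defined as $\maslov=\mu(\ell|_{[\varepsilon,1]})$
for small $\varepsilon>0$, and the same lemma gives
\begin{equation}\label{eq:iM}
\maslov=m(1)-n_+(g|_{P^\perp}).
\end{equation}

\section{The Index Theorem for Metrics of Index One}\label{sec:index}

Throughout this section we assume that $n_-(g)=1$ and that there is
$Y:[0,1]\to\R^n$ with
\[
Y''=RY,\qquad g(Y,Y)<0 .
\]
Then $g$ is positive definite on $Y(t)^\perp$. Set $C_V=g(V',Y)-g(V,Y')$ and, for
$t>0$,
\begin{gather*}
\E_t=\{V\in H^1([0,t],\R^n):V(0)\in P,\ C_V\text{ is a.e.\ constant}\},\\
\E_t^0=\{V\in\E_t:C_V=0\},\qquad \K_t=\{V\in\E_t:V(t)=0\}.
\end{gather*}
We also set $\E_0=\E_0^0=P$. The number to be computed is
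\[
\nu(t)=n_-(I_t|_{\K_t}),
\]
which for the moment may be infinite.

For $J\in\J$ we have $C_J'=0$, so restriction embeds $\J$ in $\E_t$ when $t>0$.
For a scalar function $f$ we have $C_{fY}=f'g(Y,Y)$. In particular, the field
\[
Z=zY,\qquad z(t)=\int_0^t\frac{\mathrm ds}{g(Y,Y)},
\]
satisfies $Z(0)=0$ and $C_Z=1$. Hence $\E_t=\E_t^0\oplus\R Z$ for $t>0$. Note that
$z(t)<0$ for $t>0$.

We begin by measuring the effect of freeing the final endpoint.

\begin{lemma}\label{lem:free}
If $t>0$ and $\Theta$ is transverse at $t$, then
\[
n_-(I_t^\Theta|_{\E_t})=\nu(t)+n-n_+(B_t^\Theta).
\]
\end{lemma}

\begin{proof}
Every $v\in\R^n$ is the final value of an element of $\E_t$. Indeed, let
$V(s)=sv/t$, and define $f$ by $f(0)=0$ and $f'=-C_V/g(Y,Y)$. Then
$V+fY\in\E_t^0$, and subtracting $\frac{f(t)}{z(t)}Z$ restores the final value $v$.

Since \eqref{eq:transv} is an isomorphism, \eqref{eq:parts} now shows that $\J$
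meets the kernel of $I_t^\Theta|_{\E_t}$ trivially, and that its orthogonal space
in $\E_t$ is $\K_t$. On $\K_t$ we have $I_t^\Theta=I_t$. Apply
Lemma~\ref{lem:perp} with $W=\J$.
\end{proof}

Next we choose the endpoint term. Fix $t_0\in[0,1]$. Since $Y(t_0)\ne0$, there is a
$g$-symmetric endomorphism $A(t_0)$ taking $Y(t_0)$ to $Y'(t_0)$. With this initial
value, solve
\begin{equation}\label{eq:Riccati}
A'+A^2=R
\end{equation}
on an interval $T\ni t_0$, open in $[0,1]$. The $g$-adjoint of $A$ solves the same
initial value problem, so $A$ is $g$-symmetric. Write $DV=V'-AV$. By
\eqref{eq:Riccati},
\begin{equation}\label{eq:DJ}
J''=RJ\quad\Longrightarrow\quad (DJ)'=-A\,DJ .
\end{equation}
Thus, for a solution $J$, if $DJ$ vanishes at one instant then it vanishes on all
of $T$. In particular $AY=Y'$ on $T$, and therefore
\begin{equation}\label{eq:key}
g(DV,Y)=C_V .
\end{equation}
For $t\in T$ we consider the following form on $\E_t$:
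\[
Q_t(V,W)=I_t(V,W)-g(A(t)V(t),W(t)).
\]
The next statement is the main step of the proof.

\begin{proposition}\label{prop:square}
The index $c=n_-(Q_t|_{\E_t^0})$ does not depend on $t\in T$. Moreover,
$n_-(Q_t)=c+1$ for all $t\in T$ with $t>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:Riccati} and the symmetry of $A$,
\[
g(V',V')+g(RV,V)-\big(g(AV,V)\big)'=g(DV,DV).
\]
So for $a<b$ in $T$ and $V\in\E_b^0$ we have
\[
Q_b(V,V)=Q_a\big(V|_{[0,a]},V|_{[0,a]}\big)+\int_a^b g(DV,DV)\,\mathrm ds .
\]
By \eqref{eq:key}, $DV$ is orthogonal to $Y$, and the integral is nonnegative.
Restriction therefore maps each negative definite subspace of $\E_b^0$ injectively
onto a negative definite subspace of $\E_a^0$. Conversely, extend $V\in\E_a^0$ to
$[0,b]$ by solving $DV=0$ on $[a,b]$. By \eqref{eq:key} this is a linear injection
$\E_a^0\to\E_b^0$, and it carries $Q_a$ to $Q_b$. The two indices are thus equal.

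For the second assertion, let $V\in\E_t$. From $Y''=RY$ we get
\[
g(Z',V')+g(RZ,V)=z'C_V+\big(z\,g(Y',V)\big)' .
\]
Integrating, and using $z(0)=0$ and $AY=Y'$, we obtain
\begin{equation}\label{eq:QZ}
Q_t(Z,V)=z(t)\,C_V .
\end{equation}
Hence the sum $\E_t=\E_t^0\oplus\R Z$ is $Q_t$-orthogonal, and
$Q_t(Z,Z)=z(t)<0$.
\end{proof}

The form $-g(A(t)\cdot,\cdot)$ need not be transverse at $t$; it never is when
$Y\in\J$. This can be corrected without changing the index.

\begin{lemma}\label{lem:h}
After shrinking $T$, there is a symmetric bilinear form $h$ on $\R^n$ such that,
for every $t\in T$, the form $\Theta_t=h-g(A(t)\cdot,\cdot)$ is transverse at $t$
and
\[
n_-(I_t^{\Theta_t}|_{\E_t})=n_-(Q_t).
\]
\end{lemma}

\begin{proof}
Let $N=\{J\in\J:DJ=0\text{ on }T\}$ and $N[t]=\{J(t):J\in N\}$. If $J\in N$
vanishes at $t\in T$, then so does $J'$, and $J=0$. So evaluation $N\to N[t]$ is
an isomorphism. Choose a complement $U$ of $N[t_0]$, and shrink $T$ so that
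$\R^n=N[t]\oplus U$ for all $t\in T$. Let $h$ be positive semidefinite with kernel
$U$.

By \eqref{eq:parts}, $Q_t(J,V)=g(DJ(t),V(t))$ for $J\in\J$, so $N$ lies in the
kernel of $Q_t$. The decomposition
\[
\E_t=N\oplus\{V\in\E_t:V(t)\in U\}
\]
is therefore orthogonal for both $Q_t$ and $I_t^{\Theta_t}$. These forms are
positive semidefinite on the first summand and equal on the second, so they have
the same index.

To prove transversality, suppose that $J\in\J$ satisfies
\[
g(DJ(t),\cdot)+h(J(t),\cdot)=0 .
\]
The first term vanishes on $N[t]$, because $Q_t(J,N)=0$, and the second vanishes
on $U$. Hence both vanish on $N[t]\oplus U=\R^n$. This gives $J(t)\in U$ and, by
\eqref{eq:DJ}, $J\in N$. So $J(t)\in N[t]\cap U=\{0\}$, and $J=0$.
\end{proof}

We can now compute $\nu$, with no assumption on $P$ or on the focal instants.

\begin{theorem}\label{thm:general}
For every $t\in\,]0,1]$ the index of $I_t$ on $\K_t$ is finite, and
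\[
n_-(I_t|_{\K_t})=m(t)+1-\codim P .
\]
\end{theorem}

\begin{proof}
Given $t_0\in[0,1]$, take $T$, $c$ and $\Theta_t$ as above.
Lemma~\ref{lem:free}, Lemma~\ref{lem:h} and Proposition~\ref{prop:square} give
\begin{equation}\label{eq:nu}
\nu(t)=c+1-n+n_+(B_t^{\Theta_t}),\qquad t\in T,\ t>0 .
\end{equation}
By Lemma~\ref{lem:local}, the function
$\nu-m:\,]0,1]\to\mathbb Z\cup\{\infty\}$ is locally constant, hence constant.

To find its value, take $t_0=0$ and put $B=B_0^{\Theta_0}$. This form is the
pull-back of $I_0^{\Theta_0}$ under the surjection $\J\to P=\E_0=\E_0^0$, so
$n_-(B)=n_-(Q_0)=c$ by Lemma~\ref{lem:h}. Since $m(0)=0$, formula \eqref{eq:nu}
and Lemma~\ref{lem:local} show that, for small $t>0$,
\[
\nu(t)-m(t)=n_-(B)+1-n+n_+(B)=1-\dim\Ker B .
\]
By \eqref{eq:kerB}, $\dim\Ker B=\dim F_0=\codim P$.
\end{proof}

The following is \cite[Theorem~5.1]{GMPT}.

\begin{theorem}\label{thm:main}
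Let $(g,R,P,S)$ be Morse--Sturm data with $R$ continuous, $n_-(g)=1$ and $g|_P$
nondegenerate. Assume that $t=1$ is not focal and that $Y''=RY$ has a solution with
$g(Y,Y)<0$ on $[0,1]$. Then
\[
n_-(I_1|_{\K_1})=n_-(g|_P)+\maslov .
\]
\end{theorem}

\begin{proof}
We have $\codim P=n_+(g|_{P^\perp})+n_-(g|_{P^\perp})$ and
$1=n_-(g|_P)+n_-(g|_{P^\perp})$. Insert these identities and \eqref{eq:iM} in
Theorem~\ref{thm:general}.
\end{proof}

\section{The Index Theorem for Lorentzian Geodesics}

Let $\gamma:[0,1]\to\M$ be a geodesic in a Lorentzian manifold $(\M,g)$, starting
orthogonally to a submanifold $\Pc$. Use the curvature convention
$\mathcal R(X_1,X_2)=[\nabla_{X_1},\nabla_{X_2}]-\nabla_{[X_1,X_2]}$. A parallel
frame along $\gamma$ produces Morse--Sturm data: $R(t)$ is the map
$v\mapsto\mathcal R(\dot\gamma,v)\dot\gamma$, the subspace $P$ is
$T_{\gamma(0)}\Pc$, and $S$ is the second fundamental form of $\Pc$ in the
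direction $\dot\gamma(0)$. Then $\J$ is the space of $\Pc$-Jacobi fields, $I_1$ is
the second variation $I$ of the action, and the Maslov index of the data is by
definition $\maslov(\gamma)$. We obtain \cite[Theorem~6.1]{GMPT}.

\begin{theorem}\label{thm:Lorentz}
Assume that:
\begin{itemize}
\item $\gamma$ admits a timelike Jacobi field $Y$;
\item $g$ is nondegenerate on $T_{\gamma(0)}\Pc$;
\item the point $\gamma(1)$ is not $\Pc$-focal.
\end{itemize}
Let $\K^\gamma$ consist of the fields $V$ along $\gamma$, either of class $H^1$ or
piecewise smooth, with $V(0)\in T_{\gamma(0)}\Pc$, $V(1)=0$ and $C_V$ constant.
Then the index of $I$ on $\K^\gamma$ is finite and is given by \eqref{eq:intro}.
If $\gamma$ is causal, then $\maslov(\gamma)$ is the number of $\Pc$-focal points
along $\gamma$, counted with multiplicity.
\end{theorem}

\begin{proof}
For fields of class $H^1$, formula \eqref{eq:intro} is Theorem~\ref{thm:main}.
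Since $R$ is smooth, all the constructions of Section~\ref{sec:index} preserve the
class of piecewise smooth fields, so the same proof applies to that class.

Let $\gamma$ be causal. In the parallel frame, $\dot\gamma$ is a constant nonzero
vector $e\in P^\perp$ with $Re=0$. Hence
\[
g(J(t),e)=t\,g(J'(0),e),\qquad J\in\J .
\]
Fix $t>0$. If $J(t)=0$, this gives $g(J',e)\equiv0$, so $F_t\subset e^\perp$. Since
$g$ is nondegenerate on $P^\perp=F_0$, some $J\in\J$ has $g(J'(0),e)\ne0$. Then
$g(J(t),e)\neq0$, so $e\notin F_t$. On $e^\perp$ the form $g$ is positive
semidefinite, and only multiples of $e$ can be null. Thus $g$ is positive definite
on $F_t$. By Lemma~\ref{lem:jump} and compactness, there are finitely many focal
instants, $m$ is constant between them, and at each of them $m$ increases by the
multiplicity.
\end{proof}

\begin{remark}
The proof also gives the extension to higher index stated in
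\cite[Remark~6.4]{GMPT}. Let $n_-(g)=k$, and let $Y_1,\ldots,Y_k$ be solutions of
$Y''=RY$ such that the matrix $G=(g(Y_i,Y_j))$ is negative definite and the matrix
$(g(Y_i',Y_j))$ is symmetric. The latter condition is exactly what is needed to
choose a $g$-symmetric $A(t_0)$ with $AY_i=Y_i'$ for all $i$. Now $C_V$ takes
values in $\R^k$, and $C_{\sum f_iY_i}=Gf'$. Replace $z$ by the negative definite
matrix $z(t)=\int_0^tG^{-1}\,\mathrm ds$, and $\R Z$ by the space of fields
$Z_\xi=\sum_i(z\xi)_iY_i$ with $\xi\in\R^k$. Formula \eqref{eq:QZ} becomes
$Q_t(Z_\xi,V)=\langle z(t)\xi,C_V\rangle$. Proposition~\ref{prop:square} and
Theorem~\ref{thm:general} then hold with $k$ in place of $1$, and the formula of
Theorem~\ref{thm:main} is unchanged.
\end{remark}

\end{document}
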